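\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{{\bar k}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Gb}{\overline G}
\newcommand{\Gab}{\overline\Gamma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
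\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Automorphisms and twists over finite fields]{Automorphisms and twists of fibrations over abelian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether a projective variety over a finite field has a finitely generated group of components of automorphisms, or finitely many twists. We prove both statements, in every dimension and characteristic, for Fano fibrations and canonically polarized fibrations over abelian varieties. The groups in question are finitely presented and we determine their structure. An example shows that they need not be arithmetic.
\end{abstract}

\maketitle

\section{Varieties fibred over abelian varieties}

Let $p$ be a prime and let $\kb$ be an algebraic closure of $\F_p$. For a smooth connected projective variety $X$ over $\kb$, we write
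$$\Pi(X)=\Aut(X)/\Aut^0(X)$$
for the group of components of its automorphism group. If $X$ has a model $X_0$ over a finite field $k\subset\kb$, a \emph{twist} of $X_0$ is a $k$-variety which becomes isomorphic to $X$ over $\kb$, taken up to $k$-isomorphism. We are concerned with two questions.

\begin{enumerate}
\item Is $\Pi(X)$ finitely generated?
\item Does $X_0$ have only finitely many twists?
\end{enumerate}

In characteristic zero the first question was raised by Mazur \cite{Ma}. Lesieutre \cite{Le} answered it in the negative, and he also found a variety with infinitely many real forms. Counterexamples to finite generation are now known among surfaces \cite{DO}, including rational ones \cite{DOYZ}. These constructions use an element of infinite order of the additive or multiplicative group of the ground field, and $\kb$ has no such element. Oguiso showed that this makes a real difference.

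\begin{proposition}[\cite{Og}]
Let $p$ be odd. A smooth projective surface over $\kb$ which is birational to a K3 surface has a finitely generated automorphism group. Over every other algebraically closed field of characteristic $p$ there is such a surface whose automorphism group is discrete and not finitely generated.
\end{proposition}

Both questions are open over finite fields. For abelian varieties the answers are positive, because $\Pi(X)$ is an arithmetic group (cf.\ \cite{BS}). For K3 surfaces in odd characteristic we refer to \cite{BLL}.

We treat here the varieties which are fibred over an abelian variety of arbitrary dimension. Let $a:X\to A$ be the Albanese morphism.

\begin{definition}\label{pol}
We say that $X$ is \emph{polarized over its Albanese variety} if $a$ is surjective and there is an $a$-ample line bundle on $X$ whose class in $\Pic(X)/a^*\Pic(A)$ is fixed by $\Aut(X)$.
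\end{definition}

Recall that a discrete group of isometries of a symmetric space of rank one is \emph{geometrically finite} if each of its limit points is conical or bounded parabolic \cite{Bo1}. Our main result is the following.

\begin{theorem}\label{main}
Let $X/\kb$ be a smooth connected projective variety which is polarized over its Albanese variety. Then
\begin{enumerate}
\item $\Pi(X)$ is finitely presented.
\item Every model of $X$ over a finite field has finitely many twists.
\item A subgroup of finite index of $\Pi(X)$ has a virtually polycyclic normal subgroup with quotient commensurable to a product $\Gamma_1\times\dots\times\Gamma_s$, $s\ge0$. Each $\Gamma_j$ is either an irreducible arithmetic lattice of real rank at least two, or a geometrically finite subgroup of an arithmetic lattice of real rank one.
\end{enumerate}
The hypothesis holds if $a$ is surjective and one of the following is satisfied.

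{\bfseries I.} [Relative case] One of $K_X$, $-K_X$ is $a$-ample.

{\bfseries II.} [Generic case] We have $a_*\cO_X=\cO_A$, every numerically trivial line bundle on the generic fibre $F$ of $a$ is torsion, and either one of $K_F$, $-K_F$ is big or the nef cone of $F$ is rational polyhedral.
\end{theorem}

Case {\bfseries I} contains all projective bundles over abelian varieties. Case {\bfseries II} imposes no condition on the special fibres. It contains, for instance, every smooth projective variety birational to $A\times\PP^1$. We do not settle the two questions for arbitrary $X$; in particular, we say nothing new about varieties with trivial Albanese variety.

The same proof gives a statement about sheaves. For an abelian variety $A$, we write $\Aut(A)=\End(A)^*$ for the group of automorphisms fixing the origin.

\begin{theorem}\label{sheaf}
Let $\cE$ be a torsion-free coherent sheaf on an abelian variety $A/\kb$. Then $\{\gamma\in\Aut(A):\gamma^*\cE\simeq\cE\}$ is finitely presented, and has the structure described in theorem \ref{main}, (3).
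\end{theorem}

As in Tate's work \cite{Ta}, the finite field enters through the fact that a bounded family has finitely many members over it. This shows at once that the stabilizer in $\Aut(A)$ of a subvariety of $A$ has finite index in the stabilizer of its numerical class, and so is arithmetic. For sheaves the argument fails, since the sheaves with given Chern classes do not form a bounded family. The conclusion fails too: in section 6 we construct a $\PP^1$-bundle whose automorphisms induce a non-arithmetic subgroup of $\Aut(A)$.

What survives is that a family is bounded as soon as its members are not too unstable, and that instability is a convex function of the polarization. We deduce from this that the limit set of the stabilizer is a building. The rigidity of such limit sets in higher rank was discovered by Kleiner and Leeb \cite{KL} and by Quint \cite{Qu} in their work on convex cocompact groups.

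In section 2 we check that cases {\bfseries I} and {\bfseries II} fall under definition \ref{pol}. In section 3 we reduce the geometry to four properties of a real function, and in section 4 we derive the structure of the group from these properties. Section 5 deals with twists and section 6 with the example.

\section{The action of $\Aut(X)$ on the Picard group}

Every $\varphi\in\Aut(X)$ satisfies $a\circ\varphi=t_b\circ\rho(\varphi)\circ a$ for a unique translation $t_b$ and a unique $\rho(\varphi)\in\Aut(A)$. This defines a homomorphism
$$\rho:\Pi(X)\longrightarrow\Aut(A).$$
The group $\Pic(X)/a^*\Pic(A)$ is finitely generated, because $a^*$ maps $\Pic^0(A)(\kb)$ onto $\Pic^0(X)(\kb)$.

Assume that $a$ is surjective, of relative dimension $d$. We call a divisor \emph{vertical} if none of its components dominates $A$. The next lemma is standard.

\begin{lemma}\label{vertical}
Assume $a_*\cO_X=\cO_A$. A vertical $\Q$-divisor $W$ which has degree zero on every curve contracted by $a$ is the pull-back of a $\Q$-divisor on $A$.
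\end{lemma}

\begin{proof}
After subtracting a pull-back we may assume that, for each prime divisor $P\subset A$, the least coefficient in $W$ of a prime divisor with image $P$ is zero. Suppose that one of these coefficients is positive and let $z\in P$ be a general point. Then $W$ is effective near the connected fibre $X_z$, and its support meets $X_z$ without containing it. Hence $W$ has positive degree on some curve in $X_z$, a contradiction.

Thus $a$ maps the support of $W$ to a subset of codimension at least two. Let $X'$ be the intersection of $d$ general very ample divisors. Then $X'\to A$ is generically finite, and $W|_{X'}$ is exceptional and relatively numerically trivial. The negativity lemma, applied to the birational part of the Stein factorization, gives $W|_{X'}=0$. Since $X'$ is general, $W=0$.
\end{proof}

\begin{proposition}\label{cases}
In cases {\bfseries I} and {\bfseries II} of theorem \ref{main}, $X$ is polarized over its Albanese variety.
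\end{proposition}

\begin{proof}
In case {\bfseries I} we take the line bundle $\pm K_X$.

In case {\bfseries II}, $\Aut(X)$ acts semilinearly on $F$. It therefore acts on the lattice $N^1(F)$ of numerical classes, preserving $K_F$ and the nef cone. We claim that it acts through a finite group. If the nef cone is rational polyhedral, this holds because the primitive generators of its extremal rays are permuted. Suppose that $B=\pm K_F$ is big and $d>0$. Let $H$ be ample on $F$ and choose $m$ with $mB-H$ effective. Then $mB-\varphi^*H$ is effective for all $\varphi$, so
$$\varphi^*H\cdot H^{d-1}\le mB\cdot H^{d-1}.$$
There are finitely many integral nef classes of bounded degree. So every ample class has a finite orbit, and the claim follows.

By hypothesis $\Pic(F)_\Q=N^1(F)_\Q$. Let $V$ be the kernel of
$$\Pic(X)_\Q/a^*\Pic(A)_\Q\longrightarrow\Pic(F)_\Q .$$
It is spanned by the vertical prime divisors $Z$ for which either $a(Z)$ has codimension at least two, or the fibre over the generic point of $a(Z)$ is reducible. As $F$ is geometrically irreducible, there are finitely many of these, and $\Aut(X)$ permutes them. Hence a subgroup of finite index acts trivially on $V$ and on $\Pic(F)_\Q$.

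Let $\varphi$ lie in this subgroup and let $L$ be ample on $X$. Modulo $a^*\Pic(A)_\Q$ we have $\varphi^*L=L+W$ with $W\in V$, and so $(\varphi^m)^*L=L+mW$ for all $m\in\Z$. All these classes are $a$-ample, so $W$ has degree zero on the curves contracted by $a$. By lemma \ref{vertical}, $W=0$ in $V$.

Thus $L$ has a finite orbit in $\Pic(X)_\Q/a^*\Pic(A)_\Q$. We take the sum of this orbit, multiplied by the order of the torsion subgroup of $\Pic(X)/a^*\Pic(A)$.
\end{proof}

\section{The action of $\Aut(A)$ on torsion-free sheaves}

Let $A/\kb$ be an abelian variety of dimension $n$, put $D=\End(A)\otimes\Q$ and $D_\R=D\otimes\R$, and let $\Tr$ be the trace on the Tate module. Fix a very ample class $H_0$, with Rosati involution $\dagger$. Then $|v|^2=\Tr(vv^\dagger)$ defines a Euclidean norm on $D_\R$.

As in \cite[\S\S 20, 21]{Mu}, we identify $\NS(A)_\R$ with the space of symmetric elements of $D_\R$. The class $H_0$ becomes $1$ and pull-back becomes $\gamma^*x=\gamma^\dagger x\gamma$. The ample cone and the nef cone become
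$$\cP=\{vv^\dagger:v\in D_\R^*\},\qquad\overline\cP=\{vv^\dagger:v\in D_\R\}.$$
We have $\Tr(x\alpha)\ge0$ for $x,\alpha\in\overline\cP$. If $H\in\cP$ and $\alpha=H^{-1}$, then
$$\Tr(x\alpha)=2n\,\frac{x\cdot H^{n-1}}{H^n},\eqno(3.1)$$
where the products on the right are intersection numbers.

Let $D^*$ be the algebraic group over $\Q$ of units of $D$. For an algebraic subgroup $G\subseteq D^*$ we put $G(\Z)=G(\Q)\cap\Aut(A)$.

\begin{definition}\label{gauge}
Let $\Gamma\subseteq\Aut(A)$ be a subgroup, with Zariski closure $G\subseteq D^*$. A \emph{gauge} for $\Gamma$ is a function $\mu:\overline\cP\to[0,\infty)$ such that
\begin{enumerate}
\item[(a)] $\mu(\alpha+\beta)\le\mu(\alpha)+\mu(\beta)$;
\item[(b)] $\mu(\alpha)\le C_0\Tr(\alpha)$ for a constant $C_0$;
\item[(c)] $\mu(\gamma\alpha\gamma^\dagger)=\mu(\alpha)$ for all $\gamma\in\Gamma$;
\item[(d)] for every compact $\cC\subset\cP$ and every $C>0$, the set
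$$\{\delta\in G(\Z):\ \mu(\delta\alpha\delta^\dagger)\le C\text{ for some }\alpha\in\cC\}$$
is a finite union of cosets $\Gamma\delta$.
\end{enumerate}
\end{definition}

Our gauges measure instability. For a torsion-free sheaf $\cE$ of rank $r>0$ on $A$ and $\alpha\in\overline\cP$, we put
$$\mu_\cE(\alpha)=\sup_{0\ne\cF\subseteq\cE}\Tr\left(\Bigl(\frac{c_1(\cF)}{\rk\cF}-\frac{c_1(\cE)}r\Bigr)\alpha\right).$$
This function is non-negative and subadditive. It does not change when $\cE$ is translated or tensored with a line bundle, and
$$\mu_{\gamma^*\cE}(\alpha)=\mu_\cE(\gamma\alpha\gamma^\dagger)\qquad(\gamma\in\Aut(A)).\eqno(3.2)$$

\begin{lemma}\label{upper}
There is a constant $C_0$ with $\mu_\cE(\alpha)\le C_0\Tr(\alpha)$ for all $\alpha\in\overline\cP$.
\end{lemma}

\begin{proof}
Embed $\cE$ in a direct sum of copies of a line bundle $M$. If $\cF\subseteq\cE$ has rank $r'>0$, there is a non-zero map $\det\cF\to M^{\otimes r'}$. Hence $r'c_1(M)-c_1(\cF)$ is effective, and so nef. It follows that
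$$\mu_\cE(\alpha)\le\Tr\bigl((c_1(M)-c_1(\cE)/r)\,\alpha\bigr).$$
We choose $C_0$ such that $C_0H_0-c_1(M)+c_1(\cE)/r$ is nef.
\end{proof}

By the \emph{numerical type} of a cycle class on $A$ we mean the collection of its intersection numbers with all products of divisor classes. The numerical type of a sheaf is that of its Chern character. It determines the rank, the class $c_1\in\NS(A)$ and the Hilbert polynomial. It also determines the numbers $\disc(\cE)\cdot H^{n-2}$, where $\disc(\cE)=c_1(\cE)^2-2r\ch_2(\cE)$.

We shall use the following results of Langer.

\begin{theorem}[\cite{La}, theorems 3.2 and 4.2]\label{langer}
Let $H$ be an ample class on $A$.
\begin{enumerate}
\item If $n\ge2$ and $\cE$ is torsion-free and slope semistable with respect to $H$, then $\disc(\cE)\cdot H^{n-2}\ge0$.
\item The torsion-free sheaves with a given Hilbert polynomial and with maximal slope bounded above form a bounded family.
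\end{enumerate}
\end{theorem}

Langer proves (1) for strongly semistable sheaves. On an abelian variety every semistable sheaf is strongly semistable, by \cite[theorem 2.1]{MR}.

In the next proposition we use (1) to control a change of polarization, as is customary in the study of walls for stability (cf.\ \cite[\S4.C]{HL}, \cite{GT}).

\begin{proposition}\label{finite}
Fix a model of $(A,H_0)$ over a finite field $k$, a numerical type, a compact set $\cC\subset\cP$ and $C>0$. Up to isomorphism, there are finitely many torsion-free sheaves $\cE$ of this type, defined over $k$, such that $\mu_\cE(\alpha)\le C$ for some $\alpha\in\cC$.
\end{proposition}

\begin{proof}
We first bound $\mu_\cE(1)$. For $n\le1$ there is nothing to prove, so let $n\ge2$. Choose a compact convex set $\cC'\subset\cP$ whose interior contains $\cC$ and $1$.

Let $\alpha\in\cC'$ be rational and put $H=\alpha^{-1}$. Let $\cE_1,\cE_2,\dots$ be the graded pieces of the Harder--Narasimhan filtration of $\cE$ with respect to $H$, in order of decreasing slope. Put $r_i=\rk\cE_i$ and $\xi_i=c_1(\cE_i)/r_i-c_1(\cE)/r$. By (3.1) and the relation $\sum r_i\xi_i=0$,
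$$\mu_\cE(\alpha)=\Tr(\xi_1\alpha),\qquad|\Tr(\xi_i\alpha)|\le r\mu_\cE(\alpha).$$
The identity $\disc(\cE)/r=\sum\disc(\cE_i)/r_i-\sum r_i\xi_i^2$ and theorem \ref{langer}, (1), give
$$-\sum r_i\,\xi_i^2\cdot H^{n-2}\le\disc(\cE)\cdot H^{n-2}/r .$$
By the Hodge index theorem, the quadratic form
$$x\longmapsto 2(x\cdot H^{n-1})^2/H^n-x^2\cdot H^{n-2}$$
is positive definite, and it depends continuously on $H$. Therefore
$$|\xi_1|\le c\,(1+\mu_\cE(\alpha)),$$
where $c$ depends only on $\cC'$ and on the numerical type.

If $\alpha'\in\cC'$ is any point with $|\alpha-\alpha'|\le1/(2c)$, we obtain
$$\mu_\cE(\alpha)=\Tr(\xi_1\alpha')+\Tr(\xi_1(\alpha-\alpha'))\le\mu_\cE(\alpha')+\tfrac12(1+\mu_\cE(\alpha)),$$
that is, $1+\mu_\cE(\alpha)\le2(1+\mu_\cE(\alpha'))$. One can go from any point of $\cC$ to $1$ in a bounded number of such steps through rational points of $\cC'$. So $\mu_\cE(1)$ is bounded independently of $\cE$.

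By theorem \ref{langer}, (2), our sheaves have bounded Castelnuovo--Mumford regularity. They are therefore quotients over $k$ of one sheaf $\cO(-mH_0)^{\oplus N}$. The corresponding Quot scheme is of finite type, so it has finitely many $k$-points.
\end{proof}

\begin{theorem}\label{exist}
\begin{enumerate}
\item The stabilizer in $\Aut(A)$ of a non-zero torsion-free sheaf admits a gauge.
\item Let $X$ be polarized over its Albanese variety $A$. Then the kernel of $\rho:\Pi(X)\to\Aut(A)$ is finite and its image admits a gauge.
\end{enumerate}
\end{theorem}

\begin{proof}
A numerical type is a collection of multilinear forms on $\NS(A)_\Q$, on which $D^*$ acts algebraically. Hence a numerical type fixed by a subgroup $\Gamma\subseteq\Aut(A)$ is fixed by $G(\Z)$, where $G$ is the Zariski closure of $\Gamma$. In both parts we choose a finite field $k$ over which $A$, all its endomorphisms, and line bundles representing a basis of $\NS(A)$ are defined.

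(1) Enlarge $k$ so that the sheaf $\cE$ is defined over it. The function $\mu_\cE$ satisfies (a), (b) and (c). The sheaves $\delta^*\cE$, for $\delta\in G(\Z)$, are defined over $k$ and have the same numerical type. So (d) follows from (3.2) and proposition \ref{finite}.

(2) Let $L$ be as in definition \ref{pol}. Replacing it by a power, we may assume that it embeds $X$ in $\PP(\cE)$, where $\cE=a_*L$. This sheaf is torsion-free, of rank $r$ say, because $a$ is surjective. Fix $m$ so large that
$$\Sym^m\cE\longrightarrow\cE^{(m)}:=a_*L^{\otimes m}$$
is surjective and its kernel cuts out $X$ in $\PP(\cE)$. Enlarge $k$ so that $X$, $a$ and $L$ are defined over it.

Let $\varphi\in\Aut(X)$ induce $f=t_b\circ\rho(\varphi)$ on $A$. Then $\varphi^*L\simeq L\otimes a^*M$ for some line bundle $M$, and so
$$f^*\cE\simeq\cE\otimes M,\qquad f^*\cE^{(m)}\simeq\cE^{(m)}\otimes M^{\otimes m}.\eqno(3.3)$$
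If $\rho(\varphi)=1$, then $c_1(M)=0$ in $\NS(A)$. Thus $\varphi$ fixes the numerical class of $L+Na^*H_0$, which is ample for large $N$. The graphs of such automorphisms all have the same Hilbert polynomial, so they lie in finitely many components of $\Aut(X)$. Hence $\ker\rho$ is finite.

Let $\Gamma$ be the image of $\rho$. By (3.3), $\mu_\cE$ satisfies (a), (b) and (c). Moreover, the numerical types of
$$\ch(\cE)\,e^{-c_1(\cE)/r}\qquad\text{and}\qquad\ch(\cE^{(m)})\,e^{-mc_1(\cE)/r}$$
are fixed by $\Gamma$, and so by $G(\Z)$. For each $\delta\in G(\Z)$ choose a line bundle $M_\delta$ over $k$ such that $c_1(\delta^*\cE\otimes M_\delta)$ lies in a fixed set of representatives of $\NS(A)/r\NS(A)$. Then the sheaves
$$\cE_\delta=\delta^*\cE\otimes M_\delta,\qquad\cE_\delta^{(m)}=\delta^*\cE^{(m)}\otimes M_\delta^{\otimes m}$$
have finitely many numerical types. The surjection $\Sym^m\cE_\delta\to\cE_\delta^{(m)}$ is defined over $k$, and it determines the $A$-scheme $X_\delta=(X,\delta^{-1}\circ a)$.

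Now let $\delta$ run through the set in (d). By (3.2) and proposition \ref{finite} there are finitely many $\cE_\delta$ up to isomorphism. Each $\Sym^m\cE_\delta$ has finitely many quotients over $k$ with a given Hilbert polynomial. So the $A$-schemes $X_\delta$ fall into finitely many isomorphism classes.

An $A$-isomorphism $X_\delta\to X_{\delta'}$ is an automorphism $\psi$ of $X$ with $a\circ\psi=\delta'\delta^{-1}\circ a$. Its existence implies $\delta'\in\Gamma\delta$, and (d) follows.
\end{proof}

\section{The action of $\Gamma$ on a symmetric space}

In this section $\Gamma\subseteq\Aut(A)$ is any group with a gauge $\mu$, and $G$ is its Zariski closure. Intersecting $\Gamma$ with the identity component of $G$ preserves (a)--(d), so we assume that $G$ is connected. The basic facts on arithmetic groups that we use can be found in \cite[ch.\ 4]{PlR}.

\subsection{Notation and known results}

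Let $R$ be the radical of $G$, let $\Gb$ be the adjoint group of $G/R$ and let $q:G\to\Gb$ be the projection. Since $G(\Z)$ is Zariski dense in $G$, neither $G$ nor $R$ has a non-trivial rational character. Hence $R(\Z)$ is cocompact in $R(\R)$. The group $\Gamma\cap\ker q$ is a virtually solvable group of integral matrices, so it is virtually polycyclic by Mal'cev's theorem \cite[ch.\ 2]{Se}.

We assume that $\Gb\ne1$. The group $\Delta=q(G(\Z))$ is an arithmetic lattice in $\Gb(\R)$, and $\Gab=q(\Gamma)\subseteq\Delta$ is Zariski dense in $\Gb$. Write
$$\Gb=\Gb_1\times\dots\times\Gb_s$$
with $\Q$-simple factors. No $\Gb_j(\R)$ is compact, because it contains a discrete Zariski dense subgroup. The lattices $\Delta_j=\Delta\cap\Gb_j(\Q)$ generate a subgroup of finite index in $\Delta$.

Let $Y=Y^{(1)}\times\dots\times Y^{(s)}$ be the symmetric space of $\Gb(\R)$, with the Killing metric. We write $Y=\prod Y_i$ for its finer decomposition into irreducible factors. By a \emph{chamber} we mean a Weyl chamber of the boundary $\partial Y$. Two opposite chambers $x,y$ lie in the boundary of a unique maximal flat $\Phi(x,y)$, which depends continuously on $(x,y)$. These boundaries are the apartments of $\partial Y$.

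An element $g\in\Gb(\R)$ is \emph{$\R$-regular} if the hyperbolic part of its Jordan decomposition is a regular element of a maximal $\R$-split torus. It then fixes two opposite chambers $g^+$ and $g^-=(g^{-1})^+$. Moreover $g^mx\to g^+$ as $m\to\infty$, uniformly on compact sets of chambers $x$ opposite to $g^-$.

Let $\Lambda$ be the closure of the set of chambers $g^+$, for $g\in\Gab$ $\R$-regular. By Benoist \cite[\S3.6]{Be}, $\Lambda$ is non-empty and every $\Gab$-orbit in $\Lambda$ is dense in $\Lambda$. Since $\Gab$ is Zariski dense, every chamber is opposite to some chamber of $\Lambda$.

We call an element \emph{generic} if it is $\R$-regular and generates a Zariski dense subgroup of a maximal torus of $\Gb$.

\begin{theorem}[Prasad--Rapinchuk \cite{PR}, theorem 2]\label{PR}
Every Zariski dense subsemigroup of $\Gb(\R)$ contains a generic element.
\end{theorem}

\begin{theorem}[Kleiner--Leeb \cite{KL}, theorem 3.1]\label{KL}
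Let $B\subseteq\partial Y$ be a top-dimensional subbuilding which is closed in the cone topology. Assume that $B$ is not contained in the boundary of a proper complete totally geodesic submanifold of $Y$. Then $B$ is the join of the sets $B\cap\partial Y_i$, and $B\cap\partial Y_i=\partial Y_i$ whenever $Y_i$ has rank at least two.
\end{theorem}

\subsection{Tori}

For $v\in D_\R$ we put $\nu(v)=\mu(vv^\dagger)$. Properties (b) and (c) give
$$\nu(v)=\nu(\gamma v)\le C_0|\gamma v|^2\qquad\text{for all }\gamma\in\Gamma.\eqno(4.1)$$

For $g\in\Gamma$, let $S_g\subseteq G$ be the identity component of the Zariski closure of the group generated by the semisimple part $g_s$. Some power of $g_s$ lies in $S_g(\Z)$. Hence the torus $S_g$ has no non-trivial rational character, and $S_g(\Z)$ is cocompact in $S_g(\R)$.

Let $e_+,e_0,e_-\in\R[g_s]$ be the idempotents attached to the eigenvalues of $g$ of absolute value $>1$, $=1$ and $<1$. They commute with $S_g$ and their sum is $1$, so
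$$\alpha_g=e_+e_+^\dagger+e_0e_0^\dagger+e_-e_-^\dagger$$
lies in $\cP$. By (a), for all $h\in D_\R$,
$$\mu(h\alpha_gh^\dagger)\le\nu(he_+)+\nu(he_0)+\nu(he_-).\eqno(4.2)$$

\begin{lemma}\label{torus}
For every $g\in\Gamma$, the set $S_g(\R)e_0$ is bounded, and $\Gamma\cap S_g(\Z)$ has finite index in $S_g(\Z)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a weight of $S_g$ acting by left multiplication on $e_0D_\R\otimes\C$. The character $\chi\bar\chi$ is trivial on the powers of $g_s$ which lie in $S_g$, so it is trivial. Thus $|\chi|=1$ on $S_g(\R)$, and the first assertion follows.

If $v\in e_\pm D_\R$, then $g^{\mp m}v\to0$ as $m\to\infty$, so $\nu(v)=0$ by (4.1). By (4.2), $\mu(t\alpha_gt^\dagger)$ is then bounded for $t\in S_g(\R)$. Property (d) gives the second assertion.
\end{proof}

If $q(g)$ is generic, with maximal torus $T$, then $q(S_g)=T$. Lemma \ref{torus} therefore shows that
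$$\Gab\cap T(\R)\ \text{ is a cocompact lattice in }T(\R).\eqno(4.3)$$

\subsection{The limit set}

\begin{lemma}\label{apartment}
If $x,y\in\Lambda$ are opposite, every chamber of $\partial\Phi(x,y)$ lies in $\Lambda$.
\end{lemma}

\begin{proof}
Suppose first that $(x,y)=(g^+,g^-)$ for a generic $g\in\Gab$. By (4.3), a subgroup of $\Gab\cap T(\R)$ acts on $\Phi(x,y)$ as a lattice of translations. Every open Weyl chamber of directions contains one of these translations. So every chamber of $\partial\Phi(x,y)$ is the attracting chamber of an $\R$-regular element of $\Gab$.

As $\Lambda$ is closed, it remains to approximate an arbitrary pair $(x,y)$ by such pairs. Let $U\ni x$ and $U'\ni y$ be open neighbourhoods, so small that every chamber of $\overline U$ is opposite to every chamber of $\overline{U'}$. The set
$$\Sigma=\{\gamma\in\Gab:\ \gamma\overline U\subseteq U,\ \ \gamma^{-1}\overline{U'}\subseteq U'\}$$
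is a semigroup. If $\gamma\in\Sigma$ is $\R$-regular, then $\gamma^+\in\overline U$, because $U$ contains a chamber opposite to $\gamma^-$. Likewise $\gamma^-\in\overline{U'}$. By theorem \ref{PR} it is enough to show that $\Sigma$ is Zariski dense.

Fix an $\R$-regular $g\in\Gab$, and $\gamma_1,\gamma_2\in\Gab$ with $\gamma_1g^+\in U$ and $\gamma_2g^-\in U'$. Let $\eta\in\Gab$ be such that $\eta g^+$ is opposite to $g^-$; these $\eta$ are Zariski dense in $\Gb$. The chambers of $\gamma_2^{-1}\overline U$ are opposite to $g^-$, and those of $\gamma_1^{-1}\overline{U'}$ are opposite to $g^+$. Hence
$$\gamma_1\,g^m\eta\,g^m\gamma_2^{-1}\in\Sigma\qquad\text{for all large }m.$$
The Zariski closure of $\{g^m:m\ge m_0\}$ contains $1$. So the Zariski closure of $\Sigma$ contains all the elements $\gamma_1\eta\gamma_2^{-1}$, and equals $\Gb$.
\end{proof}

Let $\cH\subseteq Y$ be the union of the flats $\Phi(x,y)$, for $x,y\in\Lambda$ opposite.

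\begin{proposition}\label{product}
We have $\Lambda=\Lambda^{(1)}\times\dots\times\Lambda^{(s)}$, where $\Lambda^{(j)}$ is a set of chambers of $Y^{(j)}$. If $Y^{(j)}$ has rank at least two, then $\Lambda^{(j)}$ consists of all its chambers.
\end{proposition}

\begin{proof}
Let $B\subseteq\partial Y$ be the union of the closed chambers in $\Lambda$. It is compact. To see that it is a subbuilding, we show that any $x,y\in\Lambda$ lie in an apartment contained in $B$.

Among the $z\in\Lambda$ such that $y$ lies on a minimal gallery from $x$ to $z$, choose one at maximal distance from $x$. Suppose that $z$ is not opposite to $x$. Then $z$ has a panel such that all other chambers through this panel are farther from $x$. One of them belongs to $\Lambda$, because $z$ lies in an apartment contained in $B$ by lemma \ref{apartment}. This contradicts the choice of $z$. So $z$ is opposite to $x$, and $\partial\Phi(x,z)$ is the required apartment.

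Next let $Y'\subseteq Y$ be a complete totally geodesic submanifold with $B\subseteq\partial Y'$. On each flat $\Phi(x,y)\subseteq\cH$ the distance to $Y'$ is convex and bounded, so constant. A maximal flat is parallel to no other, and hence $\cH\subseteq Y'$. The smallest complete totally geodesic submanifold $Y''$ containing $\cH$ is $\Gab$-invariant. By Zariski density, its transvections generate an ideal of the Lie algebra of $\Gb(\R)$. As $Y''$ contains a maximal flat, this ideal contains all the non-compact simple factors. Hence $Y''=Y$, and $Y'=Y$.

By theorem \ref{KL}, $\Lambda=\prod\Lambda_i$, and $\Lambda_i$ consists of all chambers of $Y_i$ if $Y_i$ has rank at least two. It remains to consider a factor $Y_i$ of rank one of a space $Y^{(j)}$ of rank at least two. Let $G_i$ be the corresponding simple factor of $\Gb_j(\R)$.

Let $T$ be the torus of a generic element of $\Gab$. By (4.3), $\Gab\cap T(\R)$ has finite index in $\Delta\cap T(\R)$. So $\Gab\cap T(\R)\cap\Gb_j(\Q)$ contains a copy of $\Z^2$. Since $\Gb_j$ is $\Q$-simple and adjoint, $\Gb_j(\Q)$ injects into $G_i$. The image of this $\Z^2$ lies in the real points of a torus of real rank one, so it is not discrete.

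Thus the closure of the image of $\Gab$ in $G_i$ has a non-zero Lie algebra, which is an ideal by Zariski density. This closure therefore contains the identity component of $G_i$. It preserves $\Lambda_i$, and so $\Lambda_i=\partial Y_i$.
\end{proof}

In particular $\cH=\cH^{(1)}\times\dots\times\cH^{(s)}$, where $\cH^{(j)}$ is the union of the flats spanned by opposite chambers of $\Lambda^{(j)}$.

\subsection{Lattice points near $\cH$}

Choose $g\in\Gamma$ such that $\bar g=q(g)$ is generic. By lemma \ref{torus} we may replace $g$ by a power of $g_s$, and so assume that $g\in S_g(\Z)$. We write $S=S_g$ and $\alpha=\alpha_g$, and we fix a point $o\in\Phi(\bar g^+,\bar g^-)$.

\begin{lemma}\label{lift}
There is a constant $C_1$ such that the points $q(h)o$, with $h\in G(\R)$ and $\mu(h\alpha h^\dagger)\le C_1$, include a dense subset of $\cH$.
\end{lemma}

\begin{proof}
Choose a cocharacter $\lambda$ of $S$, defined over $\R$, such that $\langle\chi,\lambda\rangle$ and $\log|\chi(g)|$ are both positive, both zero or both negative, for every weight $\chi$ of $S$ acting on $D\otimes\C$ by conjugation. This is possible because these conditions define a non-empty rational cone in the real span of the cocharacters of $S$ over $\R$.

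Let $U^+=U_G(\lambda)$ and $P^-=P_G(-\lambda)$ be the subgroups of \cite[\S2.1]{CGP}. For $u\in U^+(\R)$ and $w\in P^-(\R)$, as $m\to\infty$,
$$g^{-m}ug^m\to1\qquad\text{and}\qquad g^mwg^{-m}\text{ stays bounded}.\eqno(4.4)$$
We recall three facts from \cite[2.1.8, 2.1.9 and 2.1.12]{CGP}. The multiplication map $U^+\times P^-\to G$ is an open immersion. The formation of $U^+$, of $P^-$ and of the centralizer $Z_G(\lambda)$ commutes with surjective homomorphisms. Finally $R=(R\cap U^+)(R\cap P^-)$, since $R$ is connected and solvable.

As $\ker q\subseteq R\,Z_G(\lambda)$, it follows that $U^+P^-$ is the full preimage of the big cell $q(U^+)q(P^-)$. Thus $U^+(\R)P^-(\R)$ is the set of $h\in G(\R)$ such that $q(h)\bar g^-$ is opposite to $\bar g^+$.

Let $\gamma_1,\gamma_2\in\Gamma$ be such that $x=q(\gamma_1)\bar g^+$ and $y=q(\gamma_2)\bar g^-$ are opposite. The union of the flats $\Phi(x,y)$ so obtained is dense in $\cH$. Write $\gamma_1^{-1}\gamma_2=uw^{-1}$ with $u\in U^+(\R)$ and $w\in P^-(\R)$. For $t\in S(\R)$ put
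$$h=\gamma_1ut=\gamma_2wt.$$
Then $q(h)$ maps $(\bar g^+,\bar g^-)$ to $(x,y)$. As $t$ varies, $q(h)o$ runs through all of $\Phi(x,y)$.

We estimate the three terms of (4.2), using the first expression for $h$ in two of them and the second in the last. By (4.1) and (4.4),
\begin{align*}
\nu(he_+)&\le C_0\lim_{m\to\infty}|(g^{-m}ug^m)\,g^{-m}te_+|^2=0,\\
\nu(he_0)&\le C_0\limsup_{m\to\infty}|(g^{-m}ug^m)\,g^{-m}te_0|^2\le C_0\sup_{t'\in S(\R)}|t'e_0|^2,\\
\nu(he_-)&\le C_0\lim_{m\to\infty}|(g^mwg^{-m})\,g^mte_-|^2=0.
\end{align*}
The supremum is finite by lemma \ref{torus}, and it does not depend on $\gamma_1$, $\gamma_2$ or $t$.
\end{proof}

\begin{proposition}\label{cofinite}
For every $\ell\ge0$, the set of $\delta\in\Delta$ such that $\delta o$ is at distance at most $\ell$ from $\cH$ is a finite union of cosets $\Gab\delta$.
\end{proposition}

\begin{proof}
Let $\tilde\delta\in G(\Z)$ lift such an element $\delta$. By lemma \ref{lift} there is $h\in G(\R)$ with $\mu(h\alpha h^\dagger)\le C_1$ such that $q(h)o$ is at distance at most $\ell+1$ from $\delta o$. So $q(\tilde\delta^{-1}h)$ lies in a compact set which depends only on $\ell$.

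The map $q:G(\R)\to\Gb(\R)$ is open, and $R(\Z)$ is cocompact in its kernel. Hence $h=\tilde\delta\epsilon\kappa$, with $\epsilon\in R(\Z)$ and with $\kappa$ in a compact set $K\subset G(\R)$ which depends only on $\ell$. Apply (d) to the compact set $\{\kappa\alpha\kappa^\dagger:\kappa\in K\}$. It shows that $\tilde\delta\epsilon$ lies in one of finitely many cosets of $\Gamma$. Since $q(\tilde\delta\epsilon)=\delta$, the proposition follows.
\end{proof}

\subsection{The structure of $\Gamma$}

\begin{theorem}\label{structure}
Let $\Gamma_j$ be the stabilizer of $\Lambda^{(j)}$ in $\Delta_j$. Then $\Gab$ is commensurable with $\Gamma_1\times\dots\times\Gamma_s$. If $Y^{(j)}$ has rank at least two, then $\Gamma_j=\Delta_j$. If it has rank one, then $\Gamma_j$ is geometrically finite.
\end{theorem}

\begin{proof}
By proposition \ref{product}, $\prod\Gamma_j$ contains $\Gab\cap\prod\Delta_j$, which has finite index in $\Gab$. It also preserves $\cH$, which contains $o$. So it lies in finitely many cosets of $\Gab$, by proposition \ref{cofinite}. This proves the first assertion, and the second is contained in proposition \ref{product}.

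Let $Y^{(j)}$ have rank one. The group $\Gamma_j$ is commensurable with the image of $\Gab$ in $\Gb_j(\Q)$. So it is non-elementary and its limit set is $\Lambda^{(j)}$. By \cite{GR} there is a locally finite, $\Delta_j$-invariant, possibly empty family of disjoint open horoballs such that $\Delta_j$ acts cocompactly on their complement $Y_0\subseteq Y^{(j)}$. Proposition \ref{cofinite}, applied to the elements of $\Delta_j$, gives a compact set $K\subset Y^{(j)}$ with
$$\cH^{(j)}\cap Y_0\subseteq\Gamma_jK.\eqno(4.5)$$

Let $x\in\Lambda^{(j)}$. Suppose that $x$ is not the centre of one of the horoballs. Then a geodesic from another point of $\Lambda^{(j)}$ to $x$ contains points of $Y_0$ tending to $x$. By (4.5), $x$ is a conical limit point.

Suppose that $x$ is the centre of a horoball $O$ of the family. Only finitely many translates of $\partial O$ meet $K$. So by (4.5) the stabilizer of $O$ in $\Gamma_j$, which is also the stabilizer of $x$, acts cocompactly on the closed set $\partial O\cap\cH^{(j)}$. The geodesics issuing from $x$ identify $\Lambda^{(j)}\smallsetminus\{x\}$ with a closed invariant subset of this set. So the stabilizer acts cocompactly on $\Lambda^{(j)}\smallsetminus\{x\}$. It is infinite, because $\Lambda^{(j)}$ has no isolated points, and it preserves a horosphere. Hence $x$ is bounded parabolic.
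\end{proof}

Arithmetic groups and virtually polycyclic groups are finitely presented. A geometrically finite group is hyperbolic relative to finitely many finitely generated virtually nilpotent subgroups \cite{Bo1}, \cite{Bo2}, and is therefore finitely presented as well \cite{Os}. Finite presentation is preserved by products, extensions and commensurability.

Theorems \ref{exist} and \ref{structure} thus prove theorem \ref{sheaf} and parts (1) and (3) of theorem \ref{main}. The excluded case $\Gb=1$ is the case $s=0$, in which $\Gamma$ is virtually polycyclic.

\section{The action of $\Gal(\kb/k)$ on the group of components}

We now prove part (2) of theorem \ref{main}. Let $X_0$ be a model of $X$ over a finite field $k$ and write $\Pi=\Pi(X)$. The twists of $X_0$ are classified by $H^1(k,\Aut(X))$. By Lang's theorem, applied to the twisted forms of $\Aut^0(X)_{\mathrm{red}}$, this set injects into $H^1(k,\Pi)$.

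The Frobenius element acts on $\Pi$ and on $\End(A)$, compatibly with $\rho$. Both groups are finitely generated, so both actions factor through a finite cyclic quotient $\langle\sigma\rangle$ of $\Gal(\kb/k)$, where $\sigma$ is the image of Frobenius. Put
$$\widetilde\Pi=\Pi\rtimes\langle\sigma\rangle .$$
A continuous cocycle is determined by its value $c\in\Pi$ at Frobenius, and $c\sigma$ has finite order in $\widetilde\Pi$. Two cocycles are cohomologous exactly when the corresponding elements are conjugate under $\Pi$. As $\Pi$ has finite index in $\widetilde\Pi$, it suffices to prove the following.

\begin{proposition}
The group $\widetilde\Pi$ has finitely many conjugacy classes of elements of finite order.
\end{proposition}

\begin{proof}
This property passes to subgroups of finite index. It holds for virtually polycyclic groups \cite[ch.\ 8]{Se}, for arithmetic groups \cite[theorem 4.3]{PlR} and for geometrically finite groups \cite[\S5.4]{Bo1}.

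We apply section 4 to $\rho(\Pi)$, and we may assume $\Gb\ne1$. The group $\widetilde\Pi$ acts on $D$ by algebra automorphisms which preserve $\rho(\Pi)$. So it acts on $G$ and on $\Gb$ by automorphisms defined over $\Q$. We obtain a homomorphism $\theta:\widetilde\Pi\to\Isom(Y)$ with virtually polycyclic kernel. Its image $\Theta$ permutes the factors $Y^{(j)}$ and is commensurable with $\prod\Gamma_j$. The preimage under $\theta$ of a finite cyclic group is virtually polycyclic, so it is enough to treat $\Theta$.

Let $\Theta_j\subset\Isom(Y^{(j)})$ be the image of the subgroup of $\Theta$ which preserves every factor. It is commensurable with $\Gamma_j$. The group $N=\prod\Theta_j$ is normalized by $\Theta$, and both $N$ and $\Theta$ have finite index in $N\Theta$. So it suffices to show that the elements of finite order in a coset $N\tau$, $\tau\in\Theta$, fall into finitely many $N$-conjugacy classes.

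All $y\in N\tau$ induce the same permutation of the factors. In each cycle of this permutation choose an index $j$, and let $m_j$ be the length of the cycle. As in a wreath product, the $N$-conjugacy class of $y$ is determined by the $\Theta_j$-conjugacy classes of the isometries of $Y^{(j)}$ induced by $y^{m_j}$.

If $y$ has finite order, so do these isometries. They lie in the group generated by $\Theta_j$ and by the isometry induced by $\tau^{m_j}$. This group contains $\Theta_j$ with finite index and consists of $\Q$-automorphisms of $\Gb_j$. By theorem \ref{structure} it is arithmetic or geometrically finite. Hence there are finitely many possibilities for each of these classes.
\end{proof}

Together with proposition \ref{cases}, this completes the proof of theorem \ref{main}.

\section{A concrete example with a non-arithmetic group}

We show that the factors of rank one in theorem \ref{main} need not be lattices.

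Let $p$ split in $K=\Q(\sqrt{-47})$; for instance, $p=2$. The binary quadratic forms
$$Q=2x^2+xy+6y^2,\qquad Q'=3x^2+xy+4y^2$$
have discriminant $-47$ and belong to the same genus. Their minima are $2$ and $3$. By Deuring's theory there are ordinary elliptic curves $E,E'$ over $\kb$, with multiplication by the maximal order of $K$, such that the degree form on $\Hom(E,E')$ is $Q$. Put $A=E\times E'$, so that $D=\mathrm M_2(K)$.

\begin{theorem}
There is a vector bundle $\cE$ of rank two on $A$ with the following property. The image $\Gamma$ of $\Aut(\PP(\cE))$ in $\Aut(A)$ has infinite index, and its Zariski closure contains $\mathrm{Res}_{K/\Q}\mathrm{SL}_2$. In particular, $\Gamma$ is not an arithmetic subgroup of its Zariski closure.
\end{theorem}

\begin{proof}
The ample classes $H$ with $H^2=1$ form a hyperbolic $3$-space, on which $\Aut(A)$ acts as a lattice. Call $\xi^\perp$ a \emph{wall} if $\xi\in\NS(A)$ and $\xi^2=-2$. The walls cut the space into open cells, which are permuted transitively by the group generated by the reflections in the walls.

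Let $\mathbb U$ be the even unimodular lattice of signature $(1,1)$. Then
$$\NS(A)\simeq\mathbb U\oplus(-2Q)\simeq\mathbb U\oplus(-2Q'),$$
where the second isomorphism follows from \cite[corollary 1.13.3]{Ni}. So there are primitive isotropic nef classes $f,f'$ with $f^\perp/\Z f\simeq-2Q$ and $f'^\perp/\Z f'\simeq-2Q'$.

As $Q$ does not represent $1$, we have $|\xi\cdot f|\ge1$ for every wall $\xi^\perp$. If $H\in\xi^\perp$ and $H^2=1$, the Cauchy--Schwarz inequality in $H^\perp$ gives $|\xi\cdot f|\le\sqrt2\,H\cdot f$. So the horoball $H\cdot f<1/\sqrt2$ lies in a single cell. The same holds for $f'$. Applying reflections, we may assume that both horoballs lie in the same cell $\Omega$. We still have $f\ne f'$, because $Q$ and $Q'$ are not equivalent.

Let $\xi^\perp$ be a wall which contains a face of $\Omega$, with $\xi$ negative on $\Omega$. Let $H_1$ be a point of this face on no other wall, and let $L$ be a line bundle of class $\xi$. Since $\chi(L^{\otimes2})=-4$, there is a non-split extension
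$$0\longrightarrow L\longrightarrow\cE\longrightarrow L^{-1}\longrightarrow0.$$
It has $c_1(\cE)=0$ and $c_2(\cE)=2$.

We claim that $\cE$ is semistable with respect to every $H\in\Omega$. Otherwise there is a saturated line subsheaf $M\subset\cE$ with $M\cdot H>0$. It maps non-trivially to $L$ or to $L^{-1}$, so $M\cdot H_1\le0$. Thus $M^\perp$ meets the segment $[H_1,H)$, and $M^2<0$ by the Hodge index theorem. On the other hand $-M^2\le c_2(\cE)=2$. So $M^\perp$ is a wall, and this forces $c_1(M)=-\xi$. The class $2\xi$ is not effective, so $M$ does not map to $L$. Hence $M\to L^{-1}$ is non-zero, and so is an isomorphism. This splits the extension, a contradiction.

The class $f$ is that of an elliptic curve $E_f\subset A$. The group $1+\Hom(A/E_f,E_f)\subset\Aut(A)$ is unipotent and isomorphic to $\Z^2$. It fixes $f$, so it preserves the horoball at $f$, and hence $\Omega$. For $\gamma$ in this group, the bundles $\gamma^*\cE$ are therefore semistable with respect to one fixed $H\in\Omega$. By proposition \ref{finite}, a subgroup of finite index fixes $\cE$, and so lies in $\Gamma$.

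The same holds for $f'$. The Zariski closures of these two subgroups are opposite maximal unipotent subgroups of $\mathrm{Res}_{K/\Q}\mathrm{SL}_2$, and they generate it.

Finally, the set of $H$ for which $\cE$ is semistable is $\Gamma$-invariant, because an automorphism of $\PP(\cE)$ preserves $\cE$ up to a line bundle. This set is non-empty and lies in the half-space $\xi\cdot H\le0$. Every orbit of a lattice accumulates on the whole sphere at infinity. So $\Gamma$ contains no lattice, and it has infinite index in $\Aut(A)$ and in the integral points of its Zariski closure.
\end{proof}

By theorem \ref{structure}, this group $\Gamma$ acts on hyperbolic $3$-space as a geometrically finite group of infinite covolume.

\end{document}
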